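# A short proof of the bound for balanced $k$-collapsing families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $m$ vectors of norm at least $1$ in a $d$-dimensional normed space, such that all of them sum to zero and any $k$ of them have a sum of norm at most $1$. Swanepoel proved that for $k,d\ge2$ the largest possible $m$ is $\max\{k+1,2d\}$, and described the extremal families of size $2d$. We derive both facts from one short lemma: if $m\ge k+2$, then the orthogonal projection onto the space of linear dependencies has all diagonal entries at most $1/2$. No rank inequality or convex optimisation is needed. We also correct the range of $k$ for which $\ell_\infty^d$ is the only extremal space, and prove the bound $\max\{k+1,d+1\}$ that Swanepoel conjectured for strictly convex spaces.

## 0. Notation

Throughout, $d,k,m$ are integers with $d\ge2$ and $m>k\ge2$, and $[m]=\{1,\dots,m\}$. We write $X=X^d$ for a real normed space of dimension $d$, with unit ball $B_X$ and origin $o$. The space is *strictly convex* if the midpoint of any two distinct points of $B_X$ has norm less than $1$.

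A vector $t\in\mathbb R^n$ has coordinates $t(1),\dots,t(n)$. The standard basis is $e_1,\dots,e_n$, the standard inner product is $\langle\cdot,\cdot\rangle$, and $\mathbf 1=(1,\dots,1)$. The space $\ell_\infty^d$ is $\mathbb R^d$ with unit ball $[-1,1]^d$.

## 1. Introduction

**Definition 1.** A family $x_1,\dots,x_m\in X$, with repetitions allowed, is *$k$-collapsing* if
$$\Bigl\|\sum_{i\in I}x_i\Bigr\|\le1\qquad\text{whenever } I\subseteq[m],\ |I|=k,$$
and *strongly balancing* if $\sum_{i=1}^m x_i=o$. We call it *$k$-admissible* if it has both properties and $\|x_i\|\ge1$ for all $i$.

Write $\mathcal{CB}_k(X)$ for the largest size of a $k$-admissible family in $X$, and $\overline{\mathcal{CB}}(k,d)$ for the maximum of $\mathcal{CB}_k(X)$ over all $X$ of dimension $d$.

### 1.1. Previous work

Collapsing and balancing conditions arose in Lawlor and Morgan's study [5] of shortest networks in normed spaces. The case $k=2$ was settled under a weaker balancing hypothesis.

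**Theorem 2** (Füredi, Lagarias and Morgan [2]). *A $2$-collapsing family of unit vectors in $X^d$ with $o$ in the relative interior of its convex hull has at most $2d$ members, and at most $d+1$ if $X^d$ is strictly convex.*

Swanepoel [6] obtained the bound $2d$ for unit vectors whose subset sums of every size lie in $B_X$. He later determined $\overline{\mathcal{CB}}(k,d)$ for all $k$ [7, Theorem 20]. His proof, the only earlier one we know of, has four ingredients (Lemmas 38, 39, 41 and 42 of [7]):

- a normalisation lemma for collapsing families of real numbers;
- a passage, through norming functionals, to a matrix of rank at most $d$;
- a rank inequality for non-symmetric matrices, with its equality case, obtained from the Schur decomposition;
- the maximisation of a sum of squares over a simplex, by computing all the vertices.

### 1.2. Overview of new results

We prove Swanepoel's theorem, in the following form, without any of these four ingredients.

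**Theorem 3.** *Let $k,d\ge2$.*

1. *$\overline{\mathcal{CB}}(k,d)=\max\{k+1,2d\}$.*
2. *If $k\le 2d-2$, then every $k$-admissible family of $2d$ vectors in $X^d$ consists of a basis of unit vectors together with their negatives.*
3. *If $k=d$, then $\mathcal{CB}_k(X^d)=2d$ exactly when $X^d$ is isometric to $\ell_\infty^d$. If $k\le 2d-2$ and $k\ne d$, then $\mathcal{CB}_k(X^d)=2d$ for infinitely many pairwise non-isometric spaces $X^d$.*

This differs from the statement in the arXiv version of [7] in one respect. There $\ell_\infty^d$ is said to be the only extremal space for all $d\le k\le 2d-2$, which is false for $k>d$. For example, give $\mathbb R^3$ the norm $\max\{\|y\|_\infty,\frac12\|y\|_1\}$, whose unit ball is a cuboctahedron. The sum of any four of the six unit vectors $\pm e_1,\pm e_2,\pm e_3$ is minus the sum of the other two, so it has norm at most $1$.

The idea of the proof is as follows. If $m\ge k+2$ and $m>2d$, then the orthogonal projection onto the space of linear dependencies has trace greater than $m/2$, so some diagonal entry exceeds $1/2$. The corresponding column lets us write $(1+\varepsilon)x_i$ as a convex combination of sums of $k$ members of the family. This contradicts $\|x_i\|\ge1$.

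A similar use of a linear dependency proves Conjecture 21 of [7].

**Theorem 4.** *If $X^d$ is strictly convex, then $\mathcal{CB}_k(X^d)\le\max\{k+1,d+1\}$.*

The proofs rely on no cited result, but several ideas are borrowed. The reduction to $k\le m/2$, the example $\pm e_i$, and the idea of varying the unit ball inside the cube are from [7], whose rank inequality also compares a trace with a dimension. Coefficients in $[0,1]$ with a prescribed sum are a standard device in vector-sum problems; see Grinberg and Sevastyanov [3] and Ambrus, Bárány and Grinberg [1]. For signed sums, Lavi [4, Lemma 2.2] likewise bounds the norm of each vector by rewriting it in terms of the whole family, with coefficients that come from maximising a determinant.

### 1.3. Organisation of the paper

Section 2 contains the lemma on the projection and the proof of parts (1) and (2) of Theorem 3. Part (3) is proved in Section 3, and Theorem 4 in Section 4.

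## 2. An orthogonal projection and the upper bound for $\mathcal{CB}_k(X)$

Let $x_1,\dots,x_m\in X^d$ be $k$-admissible, with $m\ge k+2$. Complementary subfamilies have opposite sums, so the family is also $(m-k)$-admissible. We may therefore assume that
$$2\le k\le m/2.$$
Define $T\colon\mathbb R^m\to X^d$ by $Tt=\sum_j t(j)x_j$, so that $\mathbf 1\in\ker T$, and let
$$\Delta=\Bigl\{t\in[0,1]^m \Bigm| \sum_j t(j)=k\Bigr\}.$$
A point of $\Delta$ with one non-integer coordinate has a second one. These two can be perturbed by opposite amounts in either direction, so the point is not a vertex. Hence the vertices of $\Delta$ are indicator vectors of $k$-element sets, and the $k$-collapsing condition gives
$$\|Tt\|\le1\qquad\text{for all }t\in\Delta. \tag{2.1}$$

**Lemma 5.** *Let $Q$ be the matrix of the orthogonal projection of $\mathbb R^m$ onto $\ker T$. Then $Q_{ii}\le\frac12$ for each $i\in[m]$. If $Q_{ii}=\frac12$, then $-x_i$ belongs to the family.*

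*Proof.* Suppose that $Q_{ii}\ge\frac12$, and put $q=Qe_i\in\ker T$. Since $Q=Q^{\mathsf T}=Q^2$ and $Q\mathbf 1=\mathbf 1$, we have $\langle q,\mathbf 1\rangle=1$ and $\langle q,q\rangle=q(i)=Q_{ii}$. That is,
$$\sum_j q(j)=1\qquad\text{and}\qquad\sum_{j\ne i}q(j)^2=q(i)\bigl(1-q(i)\bigr)\le\tfrac14. \tag{2.2}$$
In particular, $q(i)\le1$.

If $|q(j)|\ge\frac12$ for some $j\ne i$, then (2.2) forces $q=\frac12(e_i+e_j)$. Thus $Q_{ii}=\frac12$ and $x_i+x_j=2Tq=o$, as required.

It remains to rule out that $|q(j)|<\frac12$ for all $j\ne i$. In that case $u=\frac12\mathbf 1-q\in\ker T$ satisfies
$$-\tfrac12\le u(i)\le0,\qquad 0<u(j)<1\quad(j\ne i),\qquad\sum_j u(j)=\tfrac m2-1.$$
For $\varepsilon\ge0$ put
$$t=e_i-\varepsilon\sum_{j\ne i}e_j+cu,\qquad\text{where}\quad c=\frac{k-1+(m-1)\varepsilon}{m/2-1}.$$
Then $\sum_j t(j)=k$ and $t(i)\le1$. At $\varepsilon=0$ we have $0<c\le1$, so $t(i)>0$ and $0<t(j)<1$ for all $j\neq i$. These strict inequalities persist for small $\varepsilon>0$, and then $t\in\Delta$. But
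$$Tt=x_i-\varepsilon\sum_{j\ne i}x_j=(1+\varepsilon)x_i$$
has norm greater than $1$, contradicting (2.1). ∎

*Proof of Theorem 3, parts (1) and (2).* The vertices of a regular $(k+1)$-gon inscribed in a Euclidean unit circle centred at $o$ form a $k$-admissible family. If $k<2d$, so do $\pm e_1,\dots,\pm e_d$ in $\ell_\infty^d$. Hence $\overline{\mathcal{CB}}(k,d)\ge\max\{k+1,2d\}$.

Conversely, take a $k$-admissible family of size $m\ge k+2$, where as above we assume $k\le m/2$. By Lemma 5,
$$m-d\le\dim\ker T=\operatorname{tr}Q\le m/2. \tag{2.3}$$
Thus $m\le2d$, which proves (1).

If $m=2d$, then equality holds throughout (2.3). So the family spans $X^d$ and, by Lemma 5, contains the negative of each of its members. Choose a basis from the family. This basis and its negative are $2d$ distinct members, so they make up the whole family.

Finally, given $i$, let $s$ be the sum of $k-1\le d-1$ of the basis vectors other than $\pm x_i$. Both $x_i+s$ and $x_i-s$ are sums of $k$ members of the family. Their midpoint $x_i$ therefore lies in $B_X$, and $\|x_i\|=1$. This proves (2). ∎

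## 3. The extremal spaces

*Proof of Theorem 3, part (3).* Put $r=\min\{k,2d-k\}$. By parts (1) and (2) and passage to complements, $\mathcal{CB}_k(X^d)=2d$ if and only if $X^d$ can be identified with $\mathbb R^d$ so that $\pm e_1,\dots,\pm e_d$ is an $r$-collapsing family of unit vectors. This holds for $\ell_\infty^d$.

Let $k=d$, and suppose that $X^d$ has such coordinates. Then $B_X$ contains all the vectors $\pm e_1\pm\dots\pm e_d$, and hence the cube $[-1,1]^d$. A hyperplane supporting $B_X$ at $e_i$ also supports the cube at the centre of a facet, so it is the hyperplane $y(i)=1$. By symmetry, $B_X=[-1,1]^d$.

Now let $k\ne d$, so that $r<d$. Let $S$ be the set of vectors in $\{-1,0,1\}^d$ with at most $r$ non-zero coordinates. By the criterion above, every $o$-symmetric convex body $C$ with $S\subseteq C\subseteq[-1,1]^d$ is the unit ball of a space with $\mathcal{CB}_k=2d$.

Fix $\rho$ with $\sqrt r<\rho<\sqrt d$. The Euclidean sphere of radius $\rho$ about $o$ encloses $S$. It also meets the interior of the cube, so it has infinitely many points there. For any finite set $F$ of such points, take $C=\operatorname{conv}(S\cup F\cup-F)$. Every point of $F$ is a vertex of $C$. We thus obtain polytopal unit balls with arbitrarily many vertices, and so infinitely many non-isometric spaces. ∎

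## 4. Strictly convex spaces

*Proof of Theorem 4.* Suppose that $x_1,\dots,x_m$ is $k$-admissible with $m\ge k+2$ and $m\ge d+2$. As in Section 2, assume $k\le m/2$ and define $T$ and $\Delta$.

Since $\dim\ker T\ge2$, the kernel contains a non-constant vector. Adding a multiple of $\mathbf 1$ and scaling, we obtain $u\in\ker T$ with smallest coordinate $0$ and largest coordinate $1$. Replacing $u$ by $\mathbf 1-u$ if necessary, we may assume that $\sigma=\langle u,\mathbf 1\rangle\ge m/2\ge k$.

Choose $i,j$ with $u(i)=0$ and $u(j)=1$. Because $0<(k-1)/\sigma<1$, the two vectors
$$t_\pm=e_i\pm\varepsilon e_j+\frac{k-1\mp\varepsilon}{\sigma}\,u$$
lie in $\Delta$ for small $\varepsilon>0$. By (2.1), the two distinct points $Tt_\pm=x_i\pm\varepsilon x_j$ lie in $B_X$. Strict convexity gives $\|x_i\|<1$, a contradiction. ∎
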